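\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\Lip}{\operatorname{Lip}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\title{\bf Homogenization of accelerated Frenkel-Kontorova models with arbitrary mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study damped and driven Frenkel-Kontorova lattices with inertia. Their homogenization was known when the mass is so small that the flow preserves an order. We remove this restriction. For every mass, every stiffness and every dimension, we prove convergence to a Hamilton-Jacobi equation if the substrate is weak or if the driving force is strong. For chains, we find the exact critical mass for substrates with a given Lipschitz constant. It does not depend on the stiffness. For strong substrates, homogenization holds above the static threshold and fails below it, where one macroscopic datum gives rise to two macroscopic evolutions.

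The main tool is a comparison principle which fails for short times, but holds after a waiting time that is uniform over the infinite lattice.
\end{abstract}

\noindent{\small{\bf AMS Classification:} 35B27, 35F21, 34A33, 34C12, 49L25.}

\noindent{\small{\bf Keywords:} Frenkel-Kontorova models, inertia, periodic homogenization, Hamilton-Jacobi equations, eventual positivity, hysteresis}

\section{Introduction}

This paper describes the macroscopic motion of Frenkel-Kontorova (FK) lattices whose mass is not small. The equations are
\begin{equation}\label{eq:gen}
mU_i''+U_i'=\kappa\Delta U_i+F(\tau,[U]_i),\qquad i\in\Z^d .
\end{equation}
Here $U_i(\tau)\in\R$ is the position of particle $i$, $m>0$ is its mass, $\kappa>0$ is the stiffness of the springs and $\Delta$ is the lattice Laplacian. The vector $[U]_i$ lists the positions of the particle and of its neighbours. See \cite{BK} for the physical background. We begin with the classical force $F=f(U_i)+L$ and turn to general forces afterwards.

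Forcadel, Imbert and Monneau proved that rescaled FK chains converge to the solution of a Hamilton-Jacobi equation, first without inertia \cite{FIM1} and then with a small mass \cite{FIM2}. For the classical chain their hypothesis reads
\begin{equation}\label{eq:small}
4m\big(2\kappa+\sup(-f')\big)\le1 .
\end{equation}
It says that a particle tied to frozen neighbours is overdamped. It makes the flow order preserving, as in Baesens and MacKay \cite{BM} and Hu, Qin and Zheng \cite{HQZ}, and the analysis of \cite{FIM2} rests on this order. The travelling waves of \cite{FGW} are also constructed in the monotone setting.

To our knowledge, no homogenization theorem was available beyond that setting. There, numerical and formal studies show phonon resonances and hysteresis between locked and running states \cite{PBDH,SE}. The closest rigorous works that we know are of two kinds. Qin, Xu and Ma \cite{QXM} use monotonicity at large drive to study the stability of waves in finite underdamped rings. Mawhin, Ortega and Robles-P\'erez \cite{MOR1,MOR2} prove maximum principles for the continuum telegraph equation in dimension at most three, and give a counterexample in dimension four.

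\subsection{The classical Frenkel-Kontorova model}

Let $f$ be Lipschitz continuous and $1$-periodic with zero mean, let $L\in\R$, and consider
\begin{equation}\label{eq:fk}
mU_i''+U_i'=\kappa\Delta U_i+f(U_i)+L .
\end{equation}
To a family $(U^\eps)_{\eps>0}$ of solutions we associate the rescaled positions
$$
\overline u^\eps(t,x)=\eps U^\eps_{\lfloor x/\eps\rfloor}(t/\eps).
$$
\begin{itemize}
\item[(A0)] {\bf (Initial data)} There is $N\ge1$ such that $\|\nabla U^\eps(0)\|_\infty\le N$ and $\|(U^\eps)'(0)\|_\infty\le N$ for all $\eps$. Moreover $\overline u^\eps(0,\cdot)$ converges locally uniformly to a function $u_0$.
\end{itemize}
For instance, the particles may start at rest from $\eps^{-1}u_0(\eps i)$, with $u_0$ Lipschitz continuous. They need not be ordered. We say that the family \emph{homogenizes with Hamiltonian $\overline F$} if $\overline u^\eps$ converges, locally uniformly in $[0,\infty)\times\R^d$, to the unique Lipschitz continuous viscosity solution of
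\begin{equation}\label{eq:hj}
u^0_t=\overline F(Du^0),\qquad u^0(0,\cdot)=u_0 .
\end{equation}

\begin{theo}[\bf Homogenization for every mass]\label{th:1}
Let $d\ge1$ and $m,\kappa>0$. There is $\delta=\delta(d,m\kappa)>0$ with the following property. If $m\Lip(f)\le\delta$ and $L\in\R$, then there is a Lipschitz continuous $\overline F:\R^d\to\R$ such that every family of solutions of \eqref{eq:fk} satisfying {\rm(A0)} homogenizes with Hamiltonian $\overline F$.
\end{theo}

The next theorem puts no restriction on $m\kappa$ or on $m\Lip(f)$.

\begin{theo}[\bf Strong drive: homogenization and hysteresis]\label{th:2}
Let $d\ge1$, $m,\kappa>0$, $N\ge1$ and $\gamma\in(0,1)$. There is $L_0$, depending only on these numbers, such that for all $L\ge L_0$ and all $f$ with $\|f\|_\infty\le L/\gamma$ there is a Lipschitz continuous $\overline F$ with the following properties.

{\bf (i) (Above the static threshold)} Assume $\min(f+L)\ge\gamma L$. Then every family of solutions of \eqref{eq:fk} which starts at rest and satisfies {\rm(A0)} with the constant $N$ homogenizes with Hamiltonian $\overline F$.

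{\bf (ii) (Below the static threshold)} Assume $\min(f+L)\le-\gamma L$, and let $u_0$ be $N$-Lipschitz. Then there are two families of solutions, both starting at rest with $|U_i^\eps(0)-\eps^{-1}u_0(\eps i)|\le2$, with different limits. The first homogenizes with Hamiltonian $\overline F$, and $u^0(t,x)\ge u_0(x)+Lt/2$. The second converges to $u_0(x)$ for all times.
\end{theo}

\begin{rem}
Negative $L$ is covered by changing $U$ into $-U$. For any fixed substrate and any mass, part (i) gives homogenization as soon as $|L|$ is large. For $f=K\sin(2\pi U)$ and $L=rK$ with $r>0$ fixed and $K$ large, homogenization holds if $r>1$ and fails if $r<1$. The running branch of (ii) persists down to forces of order $\|f\|_\infty^{1/2}$; see Proposition~\ref{pro:run}.
\end{rem}

\subsection{General systems}

We now allow time periodic forcing and anharmonic interactions. Write $V=(V_j)_{|j|\le1}\in\R^{2d+1}$.
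\begin{itemize}
\item[(A1)] {\bf (Regularity)} $F(\tau,V)$ is continuous, and Lipschitz continuous in $V$ uniformly in $\tau$, with constant $\Lip(F)$.
\item[(A2)] {\bf (Periodicity)} $F(\tau+1,V)=F(\tau,V)=F(\tau,V+(1,\dots,1))$.
\end{itemize}

\begin{theo}[\bf Homogenization of general systems]\label{th:3}
Theorem~\ref{th:1} holds for \eqref{eq:gen} under {\rm(A1)}, {\rm(A2)} and $m\Lip(F)\le\delta(d,m\kappa)$.
\end{theo}

No monotonicity of $F$ is assumed here. For chains there is also a non-perturbative result, under the following assumption.
\begin{itemize}
\item[(A3)] {\bf (Monotonicity)} $F(\tau,V)+V_0/(4m)$ is non-decreasing in each $V_j$.
\end{itemize}
In \cite{FIM2}, (A3) is imposed on the whole force, springs included. We impose it on $F$ alone.

\begin{theo}[\bf The critical mass for chains]\label{th:4}
Let $d=1$.

{\bf (i)} Under {\rm(A1)-(A3)}, the conclusion of Theorem~\ref{th:1} holds for \eqref{eq:gen} for every $\kappa>0$. In particular it holds for \eqref{eq:fk} if $4m\Lip(f)\le1$.

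{\bf (ii)} If $4m\Lambda>1$, there are $L$ and a smooth $f$ with $\Lip(f)\le\Lambda$ such that, for every $\kappa>0$, the functions $\overline u^\eps$ do not converge when the particles start at rest from $\eps^{-1}u_0(\eps i)$ with $u_0(x)=x+1$.
\end{theo}

\begin{rem}
These results do not cover all parameters. For a given substrate, intermediate forces at large mass remain open. The constants $\delta$ and $L_0$ are not claimed to be uniform in $m\kappa$. Unlike \cite{FIM2}, we treat one type of particle.
\end{rem}

\subsection{The eventual comparison principle}

As in \cite{FIM2}, set $\Xi=U+2mU'$. When $8dm\kappa>1$, the order on $(U,\Xi)$ is not preserved for short times, even if $F=0$. It is nevertheless restored later.

\begin{theo}[\bf Eventual comparison principle]\label{th:5}
Under the assumptions of Theorem~\ref{th:3}, there is $T=T(d,m\kappa)$ with the following property. If two solutions satisfy $U_i\le\tilde U_i$ and $\Xi_i\le\tilde\Xi_i$ for all $i$ at time $\tau_0$, then they satisfy these inequalities for all $i$ at all times $\tau\ge\tau_0+2mT$.
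\end{theo}

Eventual monotonicity goes back to Hirsch \cite{H}; see \cite{DGK} for linear semigroups. The difficulty here is that the lattice is infinite. We need infinitely many strict inequalities at one common time. Their margins tend to zero, and yet they must survive a perturbation. For the harmonic lattice we use a saddle point argument, akin to those for powers of polynomials with some negative coefficients \cite{DA}. A path expansion then shows that distant particles always interact with the right sign, which leaves finitely many inequalities to perturb.

\subsection{Qualitative properties of the effective Hamiltonian}

\begin{theo}[\bf Qualitative properties of $\overline F$]\label{th:6}
{\bf (i) (Average velocity)} In the setting of Theorem~\ref{th:3} or Theorem~\ref{th:4}(i), if $U_i(0)-p\cdot i$ and $U_i'(0)$ are bounded, then $U_i(\tau)-p\cdot i-\overline F(p)\tau$ is bounded on $[0,\infty)\times\Z^d$.

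{\bf (ii) (Phonon resonance)} For \eqref{eq:fk} with $f=K\sin(2\pi U)$ and $L\ne0$, we have, as $K\to0$,
$$
\overline F(p)=L-\frac{2\pi^2LK^2}{\big(4\kappa\sum_{l=1}^d\sin^2(\pi p_l)-4\pi^2mL^2\big)^2+4\pi^2L^2}+O(K^3).
$$
\end{theo}

Expansions of this kind are classical for uniformly sliding states \cite{SE}. What is new is that they govern the macroscopic motion of all data satisfying (A0).

\subsection{Organization of the article}

Section~\ref{s2} introduces a weak form of comparison, and Section~\ref{s3} shows that it implies homogenization. Section~\ref{s4} proves Theorems~\ref{th:1}, \ref{th:3} and~\ref{th:5}. Sections~\ref{s5}, \ref{s6} and~\ref{s7} prove Theorems~\ref{th:4}, \ref{th:2} and~\ref{th:6} respectively.

\subsection{Notation}

On $\Z^d$, $|i|$ is the $\ell^1$ norm and $j\sim i$ means $|i-j|=1$. We set
$$
\Delta U_i=\sum_{j\sim i}(U_j-U_i),\qquad \|\nabla U\|_\infty=\sup_{j\sim i}|U_j-U_i|,\qquad [U]_i=(U_{i+j})_{|j|\le1}.
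$$
Lipschitz constants of forces refer to the maximum norm. Solutions always grow at most linearly in $i$, locally uniformly in time. In this class, Picard iteration gives global existence and uniqueness.

\section{Comparison up to a constant}\label{s2}

\subsection{Main assumptions and definitions}

With $u_i(t)=U_i(2mt)$ and $k=4m\kappa$, Equation \eqref{eq:gen} becomes
$$
\ddot u_i+2\dot u_i=k\Delta u_i+4mF(2mt,[u]_i).
$$
In Section~\ref{s6} we will also change the unknown. We therefore work with the following system for $X_i=(u_i,v_i)$:
\begin{equation}\label{eq:sys}
\dot u_i=v_i+a(t,u_i,v_i),\qquad \dot v_i=k\Delta u_i-2v_i+b(t,[u]_i,v_i).
\end{equation}
The \emph{size} of a configuration $X$ is $\max(\|\nabla u\|_\infty,\|v\|_\infty)$.
\begin{itemize}
\item[(A1')] {\bf (Regularity)} $a$ and $b$ are continuous and $\Lambda$-Lipschitz in the variables other than $t$. Moreover $b$ is $1$-Lipschitz in $v_i$.
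\item[(A2')] {\bf (Periodicity)} $a$ and $b$ are $T_0$-periodic in $t$, and are unchanged when $1$ is added to all the $u$ variables.
\item[(A3')] {\bf (Comparison up to a constant)} There is $C_0$ such that, if two solutions have size at most $N$ at time $s\ge0$, with $N\ge1$, then
$$
\sup_i(u_i-\tilde u_i)(t)\le\sup_i(u_i-\tilde u_i)(s)+C_0N\qquad\text{for all }t\ge s.
$$
\end{itemize}
Under (A1') alone, Gronwall's lemma gives $c_0=c_0(d,k,\Lambda)>0$ such that, for any two solutions, any $i_0$ and $t\ge s$,
\begin{equation}\label{eq:loc}
D(t)\le e^{c_0(t-s)}D(s),\qquad D(t):=\sup_ie^{-|i-i_0|}|X_i(t)-\tilde X_i(t)|_\infty .
\end{equation}

\subsection{A priori bounds and local comparison}

\begin{lem}[\bf Bound on the size]\label{lem:size}
Assume {\rm(A1')-(A3')} and let $B=\sup_t|b(t,0,0)|$. There is $C_1=C_1(d,k,\Lambda,C_0)$ such that a solution of size at most $N$ at time $0$, with $N\ge1$, has size at most $C_1N+B$ at all later times.
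\end{lem}

\begin{proof}
Comparing $X$ with its unit translates gives $\|\nabla u(t)\|_\infty\le N_1:=(1+C_0)N$. Subtracting $\lfloor u_i\rfloor$ from $[u]_i$, we get $|b|\le B+\Lambda(N_1+1)+|v_i|$. Hence, almost everywhere,
$$
\tfrac{d}{dt}|v_i|\le-|v_i|+2dkN_1+\Lambda(N_1+1)+B,
$$
which bounds $v$.
\end{proof}

In particular, $\dot u_i$ is bounded uniformly in $i$ and $t$.

\begin{pro}[\bf Local comparison]\label{pro:loc}
Assume {\rm(A1')-(A3')}. Let $X,\tilde X$ have size at most $N$ at time $s$, with $N\ge1$. Let $h>0$ and $M\in\R$. If $u_i(s)\le\tilde u_i(s)+M$ for $|i-i_0|\le c_0h$, then
$$
u_{i_0}(s+h)\le\tilde u_{i_0}(s+h)+M+(C_0+2)N .
$$
\end{pro}

\begin{proof}
Let $\hat X$ be the solution with $\hat u(s)=\min(u(s),\tilde u(s)+M)$ and $\hat v(s)=v(s)$. Its size at time $s$ is at most $N$, so $\hat u\le\tilde u+M+C_0N$ at later times. Moreover
$$
0\le u_i(s)-\hat u_i(s)\le2N\big(|i-i_0|-\lfloor c_0h\rfloor\big)^+ .
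$$
Since $re^{-r}\le e^{-1}$, the pair $X,\hat X$ satisfies $D(s)\le2Ne^{-c_0h}$. By \eqref{eq:loc}, $|u_{i_0}-\hat u_{i_0}|(s+h)\le2N$.
\end{proof}

\section{Ergodicity and convergence}\label{s3}

In this section we assume (A1')-(A3'). We do not need hull functions. The limit is identified from comparison, locality and the motion of planes, in the spirit of Barles and Souganidis \cite{BS}.

\begin{pro}[\bf Ergodicity]\label{pro:erg}
There is a Lipschitz continuous $\overline G:\R^d\to\R$ such that, if $u_i(0)-p\cdot i$ and $v_i(0)$ are bounded, then $u_i(t)-p\cdot i-\overline G(p)t$ is bounded on $[0,\infty)\times\Z^d$.
\end{pro}

\begin{proof}
Let $X^p$ start from $u_i=p\cdot i$, $v_i=0$, and put $\sigma(t)=u^p_0(t)$. Below, $C$ may depend on $p$. Comparing $X^p$ with its translates gives
$$
|u^p_i(t)-p\cdot i-\sigma(t)|\le C .
$$
For $s\in T_0\N$, $X^p(s+\cdot)$ is a solution, of bounded size by Lemma~\ref{lem:size}. Comparing it with $X^p$ gives
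$$
|\sigma(s+t)-\sigma(s)-\sigma(t)|\le C .
$$
Since $\sigma$ is Lipschitz continuous, this extends to all $s,t\ge0$ with a larger $C$. Thus $\sigma+C$ is subadditive and $\sigma-C$ is superadditive. So $\overline G(p)=\lim\sigma(t)/t$ exists and $|\sigma(t)-\overline G(p)t|\le C$. This proves the claim for $X^p$, and (A3') extends it to the other solutions.

Finally, apply Proposition~\ref{pro:loc} to $X^p$ and $X^q$ with $s=0$, $i_0=0$ and $M=c_0h|p-q|_\infty$. Letting $h\to\infty$ gives $\overline G(p)-\overline G(q)\le c_0|p-q|_\infty$.
\end{proof}

\begin{theo}[\bf Convergence]\label{th:conv}
Let $X^\eps$ be solutions of \eqref{eq:sys} whose initial sizes are bounded uniformly in $\eps$. Set $w^\eps(t,x)=\eps u^\eps_{\lfloor x/\eps\rfloor}(t/\eps)$ and assume that $w^\eps(0,\cdot)\to u_0$ locally uniformly. Then $w^\eps$ converges locally uniformly to the Lipschitz continuous viscosity solution of $w_t=\overline G(Dw)$, $w(0,\cdot)=u_0$.
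\end{theo}

\begin{proof}
By Lemma~\ref{lem:size}, the $w^\eps$ are uniformly Lipschitz continuous up to an error $O(\eps)$. Along subsequences they converge locally uniformly to a Lipschitz continuous $w$ with $w(0,\cdot)=u_0$. Lipschitz continuous viscosity solutions are unique \cite{B}, so it suffices to show that $w$ is one.

Let $\phi\in C^1$ touch $w$ from above at $(t_0,x_0)$, with $t_0>0$. Set $p=D\phi(t_0,x_0)$ and $q=\phi_t(t_0,x_0)$. For small $h>0$, put $s=(t_0-h)/\eps$ and $i_0=\lfloor x_0/\eps\rfloor$. For $|i-i_0|\le c_0h/\eps$ we have
$$
\eps u_i^\eps(s)\le w(t_0,x_0)-qh+\eps p\cdot(i-i_0)+o(h)+o_\eps(1),
$$
where $o_\eps(1)\to0$ as $\eps\to0$ for fixed $h$. We also know that $u_i^p(t)=p\cdot i+\overline G(p)t+O(1)$. Proposition~\ref{pro:loc}, applied to $X^\eps$ and $X^p$ on $[s,s+h/\eps]$, therefore gives
$$
w^\eps(t_0,x_0)\le w(t_0,x_0)-qh+\overline G(p)h+o(h)+o_\eps(1).
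$$
Letting $\eps\to0$ and then $h\to0$, we obtain $q\le\overline G(p)$. The super-solution property follows by exchanging $X^\eps$ and $X^p$.
\end{proof}

In the original time variable, the effective Hamiltonian is $\overline F=\overline G/(2m)$.

\section{The eventual comparison principle}\label{s4}

\subsection{The harmonic lattice}

Let $Z(t,x)$, $x\in\Z^d$, solve $\ddot Z=k\Delta Z+Z$ with $Z(0)=0$ and $\dot Z(0)=\mathbf 1_{\{0\}}$.

\begin{pro}[\bf Eventual positivity]\label{pro:harm}
There is $T=T(d,k)\ge1$ such that $Z$, $\dot Z$ and $\ddot Z$ are positive on $[T,\infty)\times\Z^d$.
\end{pro}

\begin{proof}
Set $\omega=\sqrt{(2dk-1)^+}$.

\step{Step 1: the region $|x|\ge\omega t+2$, $t>0$.}
Let $S=\Delta+2d$ be the adjacency operator. Expanding $Z=\sum_r\frac{t^{2r+1}}{(2r+1)!}(kS+1-2dk)^r\mathbf 1_{\{0\}}$, we find
$$
Z(t,x)=\sum_{n\ge|x|}k^n(S^n\mathbf 1_{\{0\}})(x)\,\chi_n(t),\qquad
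\chi_n(t)=\sum_{l\ge0}\binom{n+l}{l}\frac{(1-2dk)^l\,t^{2n+2l+1}}{(2n+2l+1)!}.
$$
The coefficients of the $\chi_n$ in the first sum are non-negative, and the one with $n=|x|$ is positive. If $\omega=0$, then $\chi_n>0$. Otherwise
$$
\chi_n(t)=\frac{\sqrt\pi}{n!}\Big(\frac t{2\omega}\Big)^{n+1/2}J_{n+1/2}(\omega t).
$$
The Bessel function $J_\nu$ is positive on $(0,\nu]$ \cite[\S15.3]{W}, so $\chi_n(t)>0$ for $n\ge\omega t$. The series also gives $\dot\chi_n=\frac t{2n}\chi_{n-1}$. Hence $\chi_n,\dot\chi_n,\ddot\chi_n>0$ for $n\ge\omega t+2$, which proves positivity in this region.

\step{Step 2: the dispersion relation.}
For $\zeta=\theta+\ii\varphi\in\mathbb C^d$, set $\alpha_l=2\sqrt k\sinh(\zeta_l/2)$ and define $\mu(\zeta)$ by $\mu^2=1+\sum_l\alpha_l^2$ and $\Re\mu\ge0$. Then $\sum_xZ(t,x)e^{\zeta\cdot x}=\sinh(t\mu)/\mu$. So, for every $\theta\in\R^d$,
\begin{equation}\label{eq:fourier}
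Z(t,x)=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\frac{\sinh(t\mu(\theta+\ii\varphi))}{\mu(\theta+\ii\varphi)}\,e^{-(\theta+\ii\varphi)\cdot x}\,d\varphi .
\end{equation}
We claim that
\begin{equation}\label{eq:perron}
\Re\mu(\theta+\ii\varphi)<\mu(\theta)\qquad\text{for }\varphi\in[-\pi,\pi]^d\setminus\{0\}.
\end{equation}
Indeed, $\Re\alpha_l=2\sqrt k\sinh(\theta_l/2)\cos(\varphi_l/2)$, so
$$
2(\Re\mu)^2=|\mu^2|+\Re\mu^2\le2+\sum_l\big(|\alpha_l|^2+\Re\alpha_l^2\big)=2+2\sum_l(\Re\alpha_l)^2\le2\mu(\theta)^2 .
$$
Equality in the first inequality forces every $\alpha_l$ to be real. As $\operatorname{Im}\alpha_l=2\sqrt k\cosh(\theta_l/2)\sin(\varphi_l/2)$, this means $\varphi=0$.

On $\R^d$, the function $\mu$ is superlinear and has a positive definite Hessian. To see the latter, let primes denote derivatives in a direction $e\ne0$. We have $\alpha\cdot\alpha''\ge0$ and $\alpha'\ne0$, whence
$$
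\mu\mu''=|\alpha'|^2+\alpha\cdot\alpha''-(\alpha\cdot\alpha')^2/\mu^2\ge|\alpha'|^2/\mu^2>0 .
$$

\step{Step 3: the region $|x|\le(\omega+2)t$.}
Choose $\theta$ with $D\mu(\theta)=x/t$. By Step 2, it exists and stays in a fixed compact set. Uniformly on this set, for small $\varphi$,
$$
\mu(\theta+\ii\varphi)-\ii\varphi\cdot x/t=\mu(\theta)-\tfrac12D^2\mu(\theta)\varphi\cdot\varphi+O(|\varphi|^3).
$$
Differentiate \eqref{eq:fourier} $r$ times in $t$, with $r\le2$, and divide by $e^{t\mu(\theta)-\theta\cdot x}$. By \eqref{eq:perron} and compactness, the integral outside a small fixed ball is $O(te^{-ct})$ for some $c>0$. Inside the ball, the contribution of $e^{-t\mu}$ is $O(e^{-t})$. In the remaining integral we substitute $\varphi=\psi/\sqrt t$ and use dominated convergence. This gives
$$
\partial_t^rZ(t,x)=\frac{\mu(\theta)^{r-1}\,e^{t\mu(\theta)-\theta\cdot x}}{2(2\pi t)^{d/2}\sqrt{\det D^2\mu(\theta)}}\,(1+o(1))\qquad\text{as }t\to\infty,
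$$
uniformly in the region. For $t\ge1$, the two regions cover $\Z^d$.
\end{proof}

\subsection{Perturbations of the harmonic lattice}

Consider the linear system, for $W_x=(W_x^1,W_x^2)\in\R^2$,
\begin{equation}\label{eq:lin}
\dot W_x=A_x(t)W_x+\binom01\sum_{y\sim x}k_{xy}(t)W^1_y .
\end{equation}
Its coefficients are measurable and satisfy
\begin{equation}\label{eq:close}
\max_{\alpha,\beta}|A_x^{\alpha\beta}(t)-A^{\alpha\beta}|\le\delta_1,\qquad
\Big|\frac{k_{xy}(t)}k-1\Big|\le\delta_1,\qquad
A=\begin{pmatrix}-1&1\\1-2dk&-1\end{pmatrix}.
\end{equation}
When $\delta_1=0$, the function $z=e^tW^1$ satisfies $\dot z=e^tW^2$ and $\ddot z=k\Delta z+z$. The fundamental matrix is then
$$
P^0(t,x)=e^{-t}\begin{pmatrix}\dot Z&Z\\\ddot Z&\dot Z\end{pmatrix}(t,x).
$$

\begin{pro}[\bf Stability of eventual positivity]\label{pro:pert}
Let $T$ be given by Proposition~\ref{pro:harm}. There is $\delta_1=\delta_1(d,k)>0$ such that, under \eqref{eq:close}, a solution of \eqref{eq:lin} which is non-negative at time $s$ is non-negative at all times $t\ge s+T$.
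\end{pro}

\begin{proof}
By iteration, it suffices to treat $T\le t-s\le2T$. We take $\delta_1\le1$. Constants depend only on $d$ and $k$.

\step{Step 1: path expansion.}
Let $R_x(t,s)$ be the resolvent of the $2\times2$ system with matrix $A_x$. Iterating Duhamel's formula gives $W_x(t)=\sum_yP_{xy}W_y(s)$. Here $P_{xy}$ is the sum of matrices $P_\pi$ over all paths $\pi:\ y=x_0\sim\dots\sim x_n=x$. For $n\ge1$,
$$
P_\pi^{\alpha\beta}=\int_{s<t_1<\dots<t_n<t}R^{\alpha2}_{x_n}(t,t_n)\prod_{l=1}^{n-1}R^{12}_{x_l}(t_{l+1},t_l)\;R^{1\beta}_{x_0}(t_1,s)\prod_{l=1}^nk_{x_lx_{l-1}}(t_l)\,dt_1\cdots dt_n .
$$
The series converges absolutely on data of linear growth, since $|P_\pi|\le C^n/n!$. We must show that all entries of all $P_{xy}$ are non-negative.

\step{Step 2: long paths have positive weight.}
There is $C_2\ge1$ such that, over a time interval of length $\sigma\le2T$,
$$
|R^{12}-\sigma|\le(\delta_1+C_2\sigma)\sigma,\qquad|R^{11}-1|\le C_2\sigma,\qquad|R^{22}-1|\le C_2\sigma .
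$$
Put $t_0=s$, $t_{n+1}=t$ and $\sigma_l=t_{l+1}-t_l$. Let $\epsilon_l=1$ if the factor attached to $(t_l,t_{l+1})$ is an entry $R^{12}$, and $\epsilon_l=0$ if it is a diagonal entry. Thus $\epsilon_l=1$ for $0<l<n$. The integrand equals $k^n\Theta\prod_l\sigma_l^{\epsilon_l}$, where
$$
\Theta=\prod_{l=0}^n(1+\vartheta_l)\prod_{l=1}^n\frac{k_{x_lx_{l-1}}(t_l)}k,\qquad|\vartheta_l|\le\delta_1+C_2\sigma_l .
$$
Set $\rho=1/(8C_2T)$ and assume $\delta_1\le\rho/6$. We always have $|\Theta|\le e^{(2n+1)\delta_1+2C_2T}$. If $\sigma_l\le\rho(t-s)$ for all $l$, then $\delta_1+C_2\sigma_l\le1/2$. Using $1-r\ge e^{-2r}$ on $[0,1/2]$, we get in that case $\Theta\ge e^{-(4n+2)\delta_1-4C_2T}$.

Give the simplex the probability density proportional to $\prod_l\sigma_l^{\epsilon_l}$, so that $P_\pi^{\alpha\beta}$ has the sign of the mean of $\Theta$. Let $n\ge2$ and $M=\sum_l(1+\epsilon_l)\in[2n,2n+2]$. The variable $\sigma_l/(t-s)$ has the Beta law with parameters $(1+\epsilon_l,M-1-\epsilon_l)$. It therefore exceeds $\rho$ with probability at most $M(1-\rho)^{M-2}$. Hence the probability $q_n$ that this happens for some $l$ satisfies
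$$
q_n\le2(n+1)^2e^{-(2n-2)\rho}.
$$
The mean of $\Theta$ is at least
$$
(1-q_n)\,e^{-(4n+2)\delta_1-4C_2T}-q_n\,e^{(2n+1)\delta_1+2C_2T}.
$$
Since $(6n+3)\delta_1\le(n+1)\rho$, this is positive for $n\ge n_0$, with $n_0$ independent of $\delta_1$. So $P_{xy}$ has positive entries whenever $|x-y|\ge n_0$.

\step{Step 3: the remaining entries.}
By Proposition~\ref{pro:harm}, the entries of $P^0$ have a positive lower bound on the compact set $[T,2T]\times\{|x|<n_0\}$. Duhamel's formula in $\ell^\infty$ gives $|P_{xy}-P^0(t-s,x-y)|\le C\delta_1$. It remains to take $\delta_1$ small.
\end{proof}

\subsection{The nonlinear system}

\begin{theo}[\bf Eventual comparison for \eqref{eq:sys}]\label{th:ecp}
There is $\delta_2=\delta_2(d,k)\in(0,1]$ such that the following holds under {\rm(A1')} and {\rm(A2')} with $\Lambda\le\delta_2$. If two solutions satisfy $u\le\tilde u$ and $u+v\le\tilde u+\tilde v$ at time $s$, they satisfy these inequalities at all times $t\ge s+T$. Moreover {\rm(A3')} holds with $C_0=C_0(d,k)$.
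\end{theo}

\begin{proof}
Let $W=(\tilde u-u,\ \tilde u+\tilde v-u-v)$. Write the increments of $a$ and $b$ as sums of difference quotients, one variable at a time. Then $W$ solves \eqref{eq:lin} with $|A_x^{\alpha\beta}-A^{\alpha\beta}|\le4\Lambda$ and $|k_{xy}-k|\le\Lambda$. So the first claim follows from Proposition~\ref{pro:pert}.

For (A3'), we may assume that $M=\sup_i(u_i-\tilde u_i)(s)$ is finite. Comparing $X$ with the solution $(\tilde u+\lceil M+2N\rceil,\tilde v)$ gives $u\le\tilde u+M+3N$ for $t\ge s+T$. For earlier times, fix $i_0$ and let $n=\lceil(u_{i_0}-\tilde u_{i_0})(s)\rceil$. The solutions $X$ and $(\tilde u+n,\tilde v)$ satisfy $D(s)\le3N$. By \eqref{eq:loc}, $u_{i_0}-\tilde u_{i_0}\le M+1+3Ne^{c_0T}$ on $[s,s+T]$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:1}, \ref{th:3} and \ref{th:5}]
Take $a=0$, $b=4mF(2mt,\cdot)$ and $\delta=\delta_2/4$, and note that $u+v=U+2mU'$. Then apply Theorems~\ref{th:ecp} and~\ref{th:conv}.
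\end{proof}

\section{The critical mass for chains}\label{s5}

Let $d=1$, and let $E$ solve $\ddot E=k\Delta E$ with $E(0)=0$ and $\dot E(0)=\mathbf 1_{\{0\}}$. Its Fourier transform is $\sin(t\varpi)/\varpi$, with $\varpi=2\sqrt k\sin(\varphi/2)$. We recall the formulas of Sonine and Neumann \cite[\S12.11, \S11.2]{W}:
$$
\frac{\sin(t\varpi)}{\varpi}=\int_0^t\frac{rJ_0(r\varpi)}{\sqrt{t^2-r^2}}\,dr,\qquad J_0(r\varpi)=\sum_{x\in\Z}J_x(\sqrt k\,r)^2e^{\ii x\varphi}.
$$
They give
\begin{equation}\label{eq:E}
E(t,x)=\int_0^t\frac{rJ_x(\sqrt k\,r)^2}{\sqrt{t^2-r^2}}\,dr\ge0,\qquad\sum_xE(t,x)=t .
\end{equation}
This is a form of the classical positivity of integrals of Bessel functions \cite{C}. We use it as the continuum kernel is used in \cite{MOR1}.

\begin{proof}[Proof of Theorem~\ref{th:4}]
{\bf (i)} By Theorem~\ref{th:conv}, it suffices to check (A3'). To simplify notation, we take $s=0$. Suppose that $M=\sup_i(u_i-\tilde u_i)(0)$ is finite, and set
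$$
w=\tilde u+\lceil M+(4k+2)N\rceil-u,\qquad z=e^tw .
$$
By (A1)-(A3), there are bounded $c_{ij}(t)\ge0$ such that
$$
\ddot z_i-k\Delta z_i=\sum_{|j|\le1}c_{ij}(t)z_{i+j}.
$$
Let $z^0$ solve $\ddot z^0=k\Delta z^0$ with the same initial data as $z$. Then $z=z^0+\int_0^tE(t-r)*(cz)(r)\,dr$. By \eqref{eq:E} and Picard iteration, $z^0\ge0$ implies $z\ge0$.

The kernel $G=e^{-t}E$ satisfies $\ddot G+2\dot G+(1-k\Delta)G=0$. We have $\sum_xx^2E=kt^3/3$ and $\dot E=\mathbf 1_{\{0\}}+k\int_0^t\Delta E$. So $G$ and $\dot G$ decay exponentially in $t$ when convolved with a sequence of linear growth. Consequently
$$
e^{-t}z^0(t)=(\dot G+2G)(t)*w(0)+G(t)*\dot w(0)=\int_t^\infty G(r)*(1-k\Delta)w(0)\,dr+G(t)*\dot w(0).
$$
Now $w(0)\ge(4k+2)N$, $|\Delta w(0)|\le4N$ and $|\dot w(0)|\le2N$. By \eqref{eq:E}, the right hand side is at least $2N(1+t)e^{-t}-2Nte^{-t}>0$. Hence $w\ge0$ at all times, and (A3') holds with $C_0=4k+3$.

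\smallskip
{\bf (ii)} The solutions in question are $u_i=i+y(t)$, where
$$
\ddot y+2\dot y=g(y),\qquad y(0)=1/\eps,\qquad\dot y(0)=0,\qquad g=4m(f+L).
$$
Let $\Lambda'=4m\Lambda>1$. Consider first $g_0(y)=\Lambda'\operatorname{dist}(y,\Z)$ and the orbit starting from $(y,\dot y)=(1/2,0)$. While $y\le1$, the function $1-y$ solves a linear oscillator equation with non-real characteristic roots. So $y$ reaches $1$ in finite time, with $\dot y>0$. Afterwards $e^{2t}\dot y$ is non-decreasing, and $y$ cannot converge to a point where $g_0>0$. So $y$ crosses $3/2$ with positive speed.

Let $g$ be a slight mollification of $g_0-\sigma$, with $\sigma>0$ small. Then $\Lip(g)\le\Lambda'$ and $g(0)<0<g(1/2)$, so $g$ has a zero $y_*$. By continuous dependence, the orbit from $(1/2,0)$ still reaches $3/2$ at some time $t_*$, with $\dot y>0$ on $(0,t_*]$. Orbits in the phase plane do not cross, so each later period is crossed in time at most $t_*$.

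Thus the chain moves with average speed at least $1/t_*$ when $1/\eps\in\frac12+\N$. It does not move when $1/\eps\in y_*+\N$. Hence $\overline u^\eps$ has no limit.
\end{proof}

\section{Strong drive and hysteresis}\label{s6}

With $g=4mf$ and $\ell=2mL>0$, Equation \eqref{eq:fk} reads
\begin{equation}\label{eq:norm}
\ddot u_i+2\dot u_i=k\Delta u_i+g(u_i)+2\ell .
\end{equation}
We set $K=\|g\|_\infty$, $\Phi(r)=\int_0^rg$ and $\beta=K/\ell^2+1/\ell$. The function $\Phi$ is periodic and $|\Phi|\le K$.

\subsection{Homogenization of running states}

We start from the classical running orbit of a single pendulum; see for instance \cite{LHM}.

\begin{lem}[\bf Running orbit]\label{lem:Y}
If $\beta\le1/16$, there is a positive $1$-periodic $Y\in C^1(\R)$ such that
$$
YY'+2Y=g+2\ell,\qquad|Y-\ell|\le4K/\ell,\qquad|Y'|\le3K/\ell .
$$
\end{lem}

\begin{proof}
Writing $Y^2=\ell^2+2\Phi+2y$, the equation becomes $y'=2\ell-2\sqrt{\ell^2+2\Phi+2y}$. The interval $[-K,K]$ is forward invariant, so the period map has a fixed point in it. Then $|Y^2-\ell^2|\le4K$, which gives the first bound. Hence $Y\ge3\ell/4$ and $|YY'|\le K+8K/\ell\le2K$, which gives the second.
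\end{proof}

\begin{pro}[\bf The running branch]\label{pro:run}
There is $c_1=c_1(d,k)\in(0,1/16]$ such that, if $\beta\le c_1$, there is a Lipschitz continuous $\overline G$ with the following property. Let $u^\eps$ be solutions of \eqref{eq:norm} with
\begin{equation}\label{eq:running}
\|\nabla u^\eps(0)\|_\infty\le c_1/\beta,\qquad\sup_i|\dot u_i^\eps(0)-Y(u_i^\eps(0))|\le c_1/\beta,
\end{equation}
whose rescaled initial positions converge locally uniformly to $u_0$. Then $\dot u_i^\eps\ge\ell/2$ at all times, and the conclusion of Theorem~\ref{th:conv} holds.
\end{pro}

\begin{proof}
Constants $C$ depend only on $d$ and $k$.

\step{Step 1: phase and relative energy.}
Let $\Omega=(\int_0^1Y^{-1})^{-1}$, so that $|\Omega-\ell|\le4K/\ell\le\ell/4$. Let $H$ be the inverse of $r\mapsto\int_0^r\Omega/Y$, and set $\rho=H'=Y(H)/\Omega$. Then $H(\phi+1)=H(\phi)+1$ and $|H(\phi)-\phi|\le1$. By Lemma~\ref{lem:Y},
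$$
3/5\le\rho\le5/3,\qquad|\rho-1|+|\rho'|\le C\beta .
$$
As long as $\dot u_i>0$, define $(\phi_i,\eta_i)$ by
$$
u_i=H(\phi_i),\qquad\eta_i=\frac{\dot u_i^2-Y(u_i)^2}{2\Omega}.
$$
Then $\dot u_i=\Omega\,\sigma(\phi_i,\eta_i)$, where $\sigma(\phi,\eta)=\sqrt{\rho(\phi)^2+2\eta/\Omega}$. The substrate force cancels in the equation for $\eta$, since
$$
\Omega\dot\eta_i=\dot u_i\big(\ddot u_i-YY'(u_i)\big)=\dot u_i\big(k\Delta u_i-2(\dot u_i-Y(u_i))\big).
$$
Also $\dot\phi_i=\Omega\sigma/\rho$ and $\Omega(\sigma-\rho)=2\eta/(\sigma+\rho)$. So, where $\sigma>0$, Equation \eqref{eq:norm} is equivalent to \eqref{eq:sys} for the unknown $(\phi,\eta)$, with
\begin{align*}
a&=\Omega+\Big(\frac2{\rho(\sigma+\rho)}-1\Big)\eta_i,\\
b&=k\sum_{j\sim i}\Big(\sigma\cdot\big(H(\phi_i+q_j)-H(\phi_i)\big)-q_j\Big)-2\,\frac{\sigma-\rho}{\sigma+\rho}\,\eta_i .
\end{align*}
Here $q_j=\phi_j-\phi_i$, and $\rho,\sigma$ are evaluated at $(\phi_i,\eta_i)$.

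\step{Step 2: truncation.}
Let $c>0$ be small, assume $\beta\le c$, and set $R=c/\beta\le c\ell$. On the set where $|\eta_i|\le R$ and all $|q_j|\le R$, we have
$$
|\sigma-1|\le Cc,\qquad|\partial_\phi\sigma|+|\partial_\eta\sigma|\le C\beta,\qquad|H(\phi_i+q_j)-H(\phi_i)|\le2R .
$$
Hence all first derivatives of $a$ and $b$ with respect to $\phi_i,\eta_i,q_j$ are bounded there by $C(c+\beta R)\le2Cc$.

In $a$ and $b$, replace $\eta_i$ and the $q_j$ by their projections onto $[-R,R]$. Fix $c=c(d,k)$ so small that the new functions are $\delta_2$-Lipschitz and $\sigma\ge2/3$. By Theorem~\ref{th:ecp}, the truncated system satisfies (A1')-(A3'), with constants depending only on $d$ and $k$. Let $\overline G$ be its effective Hamiltonian.

\step{Step 3: the truncation is never active.}
Under \eqref{eq:running}, the initial size of $(\phi,\eta)$ is at most $N'=Cc_1/\beta$, and $N'\ge1$. Since $b(0,0)=0$, Lemma~\ref{lem:size} shows that the solution of the truncated system has size at most $C_1N'$ at all times. Choose $c_1\le c$ so small that $C_1N'\le R$. Then $H(\phi)$ solves \eqref{eq:norm}, and it equals $u^\eps$ by uniqueness. We get $\dot u_i^\eps=\Omega\sigma\ge\ell/2$. As $|u^\eps-\phi|\le1$, Theorem~\ref{th:conv} concludes the proof.
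\end{proof}

\subsection{Starting from rest}

\begin{lem}[\bf Acceleration]\label{lem:acc}
Let $\gamma\in(0,1)$, $N\ge1$ and $t_1\ge1$. There are $C$ and $\ell_0$, depending only on $d,k,\gamma,N,t_1$, such that the following holds if $\ell\ge\ell_0$ and $K\le2\ell/\gamma$. Let $u$ solve \eqref{eq:norm} with $\dot u(0)=0$, $\|\nabla u(0)\|_\infty\le N$ and
\begin{equation}\label{eq:downhill}
\int_{u_i(0)}^r(g+2\ell)\ge2\gamma\ell\,(r-u_i(0))\qquad\text{for all $i$ and all }r\ge u_i(0).
\end{equation}
Then $\|\dot u\|_\infty\le C\ell$ on $[0,t_1]$, and
$$
\|\nabla u(t_1)\|_\infty\le C\sqrt\ell,\qquad\|\dot u(t_1)-\ell\|_\infty\le\ell e^{-2t_1}+C\sqrt\ell .
$$
\end{lem}

\begin{proof}
Set
$$
w_i(t)=u_i(t)-u_i(0)-\ell\int_0^t(1-e^{-2r})\,dr,\qquad I(t)=\sup_i\sup_{t'\le t}\Big|\int_0^{t'}g(u_i(r))\,dr\Big| .
$$
Integrating \eqref{eq:norm} once, we find
$$
\dot w_i+2w_i=k\int_0^t\Delta w_i+kt\Delta u_i(0)+\int_0^tg(u_i).
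$$
Gronwall's lemma gives
\begin{equation}\label{eq:w}
\|w(t)\|_\infty+\|\dot w(t)\|_\infty\le C(t+I(t))\qquad\text{on }[0,t_1].
\end{equation}
The trivial bound $I(t)\le Kt$ then yields $|\dot u_i|\le C\ell t$, $|\Delta u_i|\le C(1+\ell t)$ and $|\ddot u_i|\le C\ell$. It remains to prove that $I(t_1)\le C\sqrt\ell$.

\step{Step 1: short times.}
There is $t_0\in(0,1/2]$, independent of $\ell$, such that $|k\Delta u_i-2\dot u_i|\le\gamma\ell$ on $[0,t_0]$ for large $\ell$. By \eqref{eq:downhill}, $\ddot u_i(0)>0$. As long as $\dot u_i>0$ and $t\le t_0$, multiplying \eqref{eq:norm} by $\dot u_i$ and integrating gives
$$
\tfrac12\dot u_i^2\ge\gamma\ell\,(u_i-u_i(0)).
$$
So $\dot u_i$ does not vanish on $(0,t_0]$. Integrating this differential inequality, we obtain $\dot u_i(t)\ge\gamma\ell t$ on $[0,t_0]$.

\step{Step 2: averaging.}
Let $t_*$ be the largest time in $[t_0,t_1]$ such that $\dot u_i\ge\gamma\ell t_0/2$ on $[t_0,t_*]$ for all $i$. Then $\dot u_i(t)\ge\frac12\gamma\ell\min(t,t_0)$ on $[0,t_*]$. For $\ell^{-1/2}\le t\le t_*$, we integrate by parts:
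$$
\int_{\ell^{-1/2}}^tg(u_i)=\Big[\frac{\Phi(u_i)}{\dot u_i}\Big]_{\ell^{-1/2}}^t+\int_{\ell^{-1/2}}^t\frac{\Phi(u_i)\,\ddot u_i}{\dot u_i^2}.
$$
Since $|\Phi|\le C\ell$ and $|\ddot u_i|\le C\ell$, both terms are at most $C\sqrt\ell$ in absolute value. So is the integral of $g(u_i)$ over any subinterval of $[0,\ell^{-1/2}]$. Hence $I(t_*)\le C\sqrt\ell$. By \eqref{eq:w}, for large $\ell$,
$$
\dot u_i(t_*)\ge\ell(1-e^{-2t_0})-C\sqrt\ell\ge\tfrac34\ell t_0 .
$$
As $|\ddot u_i|\le C\ell$ uniformly in $i$, this forces $t_*=t_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
The assumption on $f$ gives $K\le2\ell/\gamma$. So $1/\beta\ge\gamma\ell/3$ and $|Y-\ell|\le8/\gamma$. Fix $t_1\ge1$ with $e^{-2t_1}\le c_1\gamma/6$, and take $\ell$ large.

Consider a family which starts at rest, satisfies \eqref{eq:downhill}, and satisfies (A0) with the constant $N+1$. By Lemma~\ref{lem:acc}, it satisfies \eqref{eq:running} at time $t_1$. Its displacement on $[0,t_1]$ is bounded independently of $\eps$. By Proposition~\ref{pro:run}, it homogenizes with Hamiltonian $\overline F=\overline G/(2m)$, and $u^0(t,x)\ge u_0(x)+Lt/2$.

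In case (i) we have $g+2\ell\ge2\gamma\ell$. So \eqref{eq:downhill} holds for all initial positions, and (i) follows.

In case (ii), let $n_i=\lfloor\eps^{-1}u_0(\eps i)\rfloor$, so that $\|\nabla n\|_\infty\le N+1$. Let $z_0\in[0,1)$ minimize $\Phi$. The positions $n_i+z_0$ satisfy \eqref{eq:downhill}, which gives the first family.

For the second family, note that $g(z_0)=0$, and let $z_1\in(z_0,z_0+1)$ minimize $g$. Set $\mathcal F(u)=k\Delta u+g(u)+2\ell$. If $\gamma\ell\ge dk(N+1)$, then
$$
\mathcal F(n+z_0)\ge0\ge\mathcal F(n+z_1).
$$
For small $\theta>0$, the map $u\mapsto u+\theta\mathcal F(u)$ is order preserving. Its iterates starting from $n+z_0$ increase and stay below $n+z_1$. They converge pointwise to an equilibrium of \eqref{eq:norm}. These equilibria form the second family.
\end{proof}

\section{Qualitative properties of the effective Hamiltonian}\label{s7}

\begin{proof}[Proof of Theorem~\ref{th:6}]
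Part (i) is Proposition~\ref{pro:erg}. For (ii), we look for a solution $U_i=z+\psi(z)$, where $z=p\cdot i+\lambda\tau$ and $\psi\in C^2(\R/\Z)$ has zero mean. The equation is
\begin{equation}\label{eq:hull}
m\lambda^2\psi''+\lambda\psi'-\kappa\sum_{l=1}^d\big(\psi(\cdot+p_l)+\psi(\cdot-p_l)-2\psi\big)+\lambda-L=K\sin2\pi(z+\psi).
\end{equation}
At $(\psi,\lambda,K)=(0,L,0)$, the linearization in $(\psi,\lambda)$ is a Fredholm operator of index zero into $C(\R/\Z)$. It multiplies the Fourier mode $n\ne0$ of $\psi$ by
$$
D_n=4\kappa\sum_l\sin^2(\pi np_l)-4\pi^2n^2mL^2+2\pi\ii nL\ne0,
$$
so it is invertible. The implicit function theorem gives a solution for small $K$, and
$$
\int_0^1(\psi')^2=2\pi^2K^2|D_1|^{-2}+O(K^3).
$$
Multiplying \eqref{eq:hull} by $1+\psi'$ and integrating yields $\lambda\big(1+\int_0^1(\psi')^2\big)=L$. By (i), $\overline F(p)=\lambda$, and the expansion follows.
\end{proof}

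\begin{thebibliography}{99}
\small
\bibitem{BM} C. Baesens and R. S. MacKay, A novel preserved partial order for cooperative networks of units with overdamped second order dynamics, and application to tilted Frenkel-Kontorova chains, \emph{Nonlinearity} 17 (2004), 567--580.
\bibitem{B} G. Barles, \emph{Solutions de viscosit\'e des \'equations de Hamilton-Jacobi}, Springer, 1994.
\bibitem{BS} G. Barles and P. E. Souganidis, Convergence of approximation schemes for fully nonlinear second order equations, \emph{Asymptotic Anal.} 4 (1991), 271--283.
\bibitem{BK} O. M. Braun and Y. S. Kivshar, \emph{The Frenkel-Kontorova Model: Concepts, Methods, and Applications}, Springer, 2004.
\bibitem{C} R. G. Cooke, A monotonic property of Bessel functions, \emph{J. London Math. Soc.} 12 (1937), 180--185.
\bibitem{DGK} D. Daners, J. Gl\"uck and J. B. Kennedy, Eventually positive semigroups of linear operators, \emph{J. Math. Anal. Appl.} 433 (2016), 1561--1593.
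\bibitem{DA} V. De Angelis, Positivity conditions for polynomials, \emph{Ergodic Theory Dynam. Systems} 14 (1994), 23--51.
\bibitem{FGW} N. Forcadel, A. Ghorbel and S. Walha, Existence and uniqueness of traveling wave for accelerated Frenkel-Kontorova model, arXiv:1402.3045.
\bibitem{FIM1} N. Forcadel, C. Imbert and R. Monneau, Homogenization of fully overdamped Frenkel-Kontorova models, \emph{J. Differential Equations} 246 (2009), 1057--1097.
\bibitem{FIM2} N. Forcadel, C. Imbert and R. Monneau, Homogenization of accelerated Frenkel-Kontorova models with $n$ types of particles, \emph{Trans. Amer. Math. Soc.} 364 (2012), 6187--6227; arXiv:0906.1722.
\bibitem{H} M. W. Hirsch, Systems of differential equations that are competitive or cooperative II: Convergence almost everywhere, \emph{SIAM J. Math. Anal.} 16 (1985), 423--439.
\bibitem{HQZ} B. Hu, W.-X. Qin and Z. Zheng, Rotation number of the overdamped Frenkel-Kontorova model with ac-driving, \emph{Physica D} 208 (2005), 172--190.
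\bibitem{LHM} M. Levi, F. C. Hoppensteadt and W. L. Miranker, Dynamics of the Josephson junction, \emph{Quart. Appl. Math.} 36 (1978), 167--198.
\bibitem{MOR1} J. Mawhin, R. Ortega and A. M. Robles-P\'erez, A maximum principle for bounded solutions of the telegraph equations and applications to nonlinear forcings, \emph{J. Math. Anal. Appl.} 251 (2000), 695--709.
\bibitem{MOR2} J. Mawhin, R. Ortega and A. M. Robles-P\'erez, Maximum principles for bounded solutions of the telegraph equation in space dimensions two and three and applications, \emph{J. Differential Equations} 208 (2005), 42--63.
\bibitem{PBDH} M. Paliy, O. Braun, T. Dauxois and B. Hu, Dynamical phase diagram of the dc-driven underdamped Frenkel-Kontorova chain, \emph{Phys. Rev. E} 56 (1997), 4025--4030.
\bibitem{QXM} W.-X. Qin, C.-L. Xu and X. Ma, Stability of single-wave-form solutions in the underdamped Frenkel-Kontorova model, \emph{SIAM J. Math. Anal.} 40 (2008), 952--967.
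\bibitem{SE} T. Strunz and F.-J. Elmer, Driven Frenkel-Kontorova model. I. Uniform sliding states and dynamical domains of different particle densities, \emph{Phys. Rev. E} 58 (1998), 1601--1611.
\bibitem{W} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.
\end{thebibliography}

\end{document}
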